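\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of global $C^{1,\alpha}$ regularity]
{A short proof of the global $C^{1,\alpha}$ regularity for Monge-Amp\`ere equations on planar convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the global H\"older gradient estimate of Han, Liu and Zhou for the equation $\det D^2u=f$ in a planar convex domain whose curvature vanishes to finite order. The proof uses a single quadratic barrier and treats all orders of degeneracy at once. We also show that the compatibility condition on the boundary data must include the derivatives of odd order.
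\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be a bounded convex domain. This paper concerns the regularity up to the boundary of convex solutions to
\begin{equation}\label{MA}
\begin{split}
\det D^2u&=f\quad\text{in }\ \Omega,\\
u&=\varphi\quad\text{on }\ \p\Omega.
\end{split}
\end{equation}
Solutions belong to $C(\overline\Omega)$ and are understood in the sense of Alexandrov. We impose two conditions on the measurable function $f\ge0$. The first is the doubling condition
\begin{equation}\label{dc}
\int_Df\,dx\le C_b\int_{\frac12D}f\,dx\qquad\text{for every convex set } D\subset\Omega,
\end{equation}
where $\frac12D$ is the set $D$ shrunk by one half about its centre of mass. The second is that, for some $f_0,r_0>0$,
\begin{equation}\label{f0}
f(x)\le f_0\qquad\text{whenever }\ d(x):=\dist(x,\p\Omega)<r_0.
\end{equation}

The interior $C^{1,\alpha}$ estimate for strictly convex solutions under \eqref{dc} is due to Caffarelli \cite{C}. For uniformly convex domains with $\p\Omega,\varphi\in C^{2,\beta}$, the global estimate was proved by Savin and Zhang \cite{SZ} when $f$ lies between two positive constants, and by Caffarelli, Tang and Wang \cite{CTW} under \eqref{dc} and \eqref{f0}. Han, Liu and Zhou \cite{HLZ} then treated planar domains that are not uniformly convex. Our purpose is to give a short proof of their main theorem.

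To state it, let $n=2$ and $0\in\p\Omega$, and write $\Omega$ near the origin as $\{x_2>\rho(x_1)\}$ with $\rho(0)=\rho'(0)=0$. There we regard $\varphi$ as a function of $x_1$.

\begin{definition}
For an even integer $k\ge4$, the boundary is \emph{$k$-order degenerate} at $0$ if $\rho^{(i)}(0)=0$ for $2\le i\le k-1$ and $\rho^{(k)}(0)\neq0$.
\end{definition}

Two compatibility conditions on the boundary data appear in \cite{HLZ}:
\begin{itemize}
\item[$(\mathcal P1)$] $\varphi^{(i)}(0)=0$ for $i=2,4,\dots,k-2$;
\item[$(\mathcal P1')$] $\varphi^{(i)}(0)=0$ for $i=2,3,\dots,k-1$.
\end{itemize}
We call an affine function $\ell$ a \emph{support} of $u$ at $y\in\overline\Omega$ if $\ell\le u$ in $\overline\Omega$ and $\ell(y)=u(y)$.

\begin{theorem}\label{main}
Let $\Omega\subset\R^2$ be a bounded convex domain with $\p\Omega\in C^{k,\beta}$, $\beta\in(0,1]$. Assume that $\p\Omega$ is $k$-order degenerate at $0$ and has positive curvature elsewhere. Let $u$ be a convex solution of \eqref{MA}, where $f$ satisfies \eqref{dc} and \eqref{f0}, and $\varphi\in C^{k,\beta}(\p\Omega)$ satisfies $(\mathcal P1)$. Suppose that $u$ has a support at $0$ or, equivalently, that $(\mathcal P1')$ holds. Then $u\in C^{1,\alpha}(\overline\Omega)$ and
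\[
\|u\|_{C^{1,\alpha}(\overline\Omega)}\le C,
\]
where $\alpha\in(0,\beta/k)$ depends only on $C_b,k,\beta$, and $C$ depends in addition on $f_0,r_0,\Omega$ and $\|\varphi\|_{C^{k,\beta}(\p\Omega)}$.
\end{theorem}

This is \cite[Theorem 1.1]{HLZ} with its tacit assumptions written out. The positivity of the curvature away from $0$ is used throughout that paper. The statement there lists only $(\mathcal P1)$, but the proof begins by subtracting a support of $u$ at $0$ in order to obtain $(\mathcal P1')$; see \cite[Lemma 4.1]{HLZ}. The following example shows that such a support need not exist, so that the conclusion is false under $(\mathcal P1)$ alone.

\begin{example}
Let $\Omega$ be as in Theorem \ref{main}, $f\equiv1$ and $\varphi=x_1^3$. Then $(\mathcal P1)$ holds, and \eqref{MA} has a convex solution because $\Omega$ is strictly convex \cite[Chapter 1]{G}. A support at $0$ would give $t^3\ge c_1t+c_2\rho(t)$ for all small $|t|$, which is impossible since $\rho(t)=O(t^4)$. A Lipschitz convex function has a support at every point of $\overline\Omega$, so $u$ is not Lipschitz.
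\end{example}

For the same reason, Theorem \ref{main} covers every case in which the conclusion of \cite[Theorem 1.1]{HLZ} holds.

The proof in \cite{HLZ} estimates the tangential and normal derivatives separately, with cases according to the distance from the degenerate point and the size of the derivatives of $\varphi$. It then reaches the interior through the structure of contact sets, a cone construction and an angle estimate. We replace these arguments by three observations.

First, $(\mathcal P1')$ implies that the quotient $\varphi''/\rho''$ is H\"older continuous across the origin. Hence at every boundary point $\varphi$ agrees with an affine function up to a power, larger than one, of the distance to the tangent line. After this step the degenerate point plays no special role. Second, we subtract that affine function and estimate the minimum of $u$ on chords parallel to the tangent line. One quadratic barrier then gives both the gradient bound and the pointwise $C^{1,\alpha}$ estimate at the boundary. Third, to compare two supports of $u$ we subtract their average from $u$. This gives three inequalities that together imply the global estimate, whether or not $u$ is strictly convex.

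Several ingredients come from earlier work. The minimum over parallel slices and its dyadic estimate are taken from Le \cite[Lemma 3.3]{L}, who treats $\det D^2u=M(-u)^p$ with zero boundary values. Lemma \ref{data} is a form of the expansion in \cite[Lemma 4.2]{HLZ}, with a different proof. The plan of combining a pointwise boundary estimate with Caffarelli's theorem is that of \cite{SZ}, where a convexity argument like Step 2 of Lemma \ref{bdry} also appears. The idea of using the boundary behaviour of $u$ to make up for the lack of strict convexity is due to \cite{CTW}. No result of these four papers is used in our proof.

\begin{remark}
The phrase ``near the boundary'' in \cite{HLZ} is quantified here by $r_0$, and $C$ must depend on it. Indeed, the concave function $f=Nd$ satisfies \eqref{dc} with $C_b=8$ and \eqref{f0} with $f_0=1$, $r_0=1/N$. For $\varphi=0$, the solution is $\sqrt N$ times a fixed nonzero function.
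\end{remark}

\begin{remark}
The proof applies to finitely many degenerate points, provided $(\mathcal P1')$ holds at each with its own order and $k$ is the largest order. It also applies to uniformly convex planar domains, with $k=2$. We do not consider the sharp exponents for $f\equiv0$ and for convex envelopes obtained in \cite[Theorems 1.2 and 1.3]{HLZ}.
\end{remark}

Section \ref{S2} recalls the classical tools and bounds $|u|$. Section \ref{S3} contains the boundary estimate, and Section \ref{S4} the global estimate and the proof of Theorem \ref{main}. For completeness, the appendix proves Caffarelli's estimate in the form we use.

\section{Preliminaries}\label{S2}

We need two basic facts from \cite[Chapter 1]{G}. Let $D\subset\R^n$ be a bounded convex domain, and let $v,w\in C(\overline D)$ be convex, with Monge-Amp\`ere measures $\mu_v,\mu_w$. The comparison principle states that if $\mu_v\le\mu_w$ in $D$ and $v\ge w$ on $\p D$, then $v\ge w$ in $D$. Alexandrov's estimate states that if $v\ge0$ on $\p D$, then
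\begin{equation}\label{alex}
-v(x)\le C_n\big((\diam D)^{n-1}\dist(x,\p D)\,\mu_v(D)\big)^{1/n}\qquad\text{for }x\in D.
\end{equation}
We also use the interior estimate at a minimum point.

\begin{lemma}[Caffarelli \cite{C}]\label{caf}
Let $S\subset\R^n$ be a bounded convex domain, and let $w\in C(\overline S)$ be a convex solution of $\det D^2w=f$, where $f$ satisfies \eqref{dc} in $S$. Suppose that $\min w=w(x_0)=0$ and that $w=h>0$ on $\p S$. Then
\[
w\big(x_0+t(x-x_0)\big)\le4h\,t^{1+\alpha_0}\qquad\text{for }x\in\overline S,\ 0\le t\le1,
\]
where $\alpha_0\in(0,1]$ depends only on $n$ and $C_b$.
\end{lemma}

For the rest of this section and in Section \ref{S3}, we assume the hypotheses of Theorem \ref{main}, including $(\mathcal P1')$. The letters $C,c$ denote positive constants depending only on the quantities listed there.

\begin{lemma}\label{sup}
We have $|u|\le C$ in $\overline\Omega$.
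\end{lemma}

\begin{proof}
The sets $\Omega_t=\{tx:x\in\Omega\}$ increase to $\Omega$ as $t\uparrow1$, so $\frac12\Omega\subset\Omega_\theta$ for some $\theta=\theta(\Omega)<1$. By scaling, $\frac12\Omega_t\subset\Omega_{\theta t}$ for all $t\in(0,1]$. Choose $N$ with $\theta^N\diam\Omega<r_0$. Since $0\in\p\Omega$, we have $f\le f_0$ in $\Omega_{\theta^N}$, and $N$ applications of \eqref{dc} give $\int_\Omega f\le C_b^Nf_0|\Omega|$. Hence $u\ge\min\varphi-C$ by \eqref{alex}, while $u\le\max\varphi$ by convexity.
\end{proof}

\section{Boundary $C^{1,\alpha}$ estimate}\label{S3}

Set $\gamma=\beta/k$. For $z\in\p\Omega$ with unit inner normal $\nu_z$, let $\delta_z(x)=(x-z)\cdot\nu_z$ be the height of $x$ above the tangent line at $z$. The next lemma contains all that we need to know about $\p\Omega$ and $\varphi$.

\begin{lemma}\label{data}
There is a constant $K\le C$ with the following property. For each $z\in\p\Omega$ there is an affine function $L_z$ with $|DL_z|\le K$ such that, for all $x\in\p\Omega$,
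\begin{gather}
K^{-1}|x-z|^k\le\delta_z(x)\le K|x-z|^2,\label{geo}\\
|\varphi(x)-L_z(x)|\le K\delta_z(x)^{1+\gamma}.\label{phi}
\end{gather}
\end{lemma}

\begin{proof}
Fix $z_0\in\p\Omega$, and let $j=k$ if $z_0$ is the degenerate point and $j=2$ otherwise. Take $z_0$ as the origin and write $\p\Omega$ locally as a graph $x_2=\rho(x_1)$ over its tangent line. Then
\[
\rho''(t)=t^{j-2}a(t),\qquad\varphi''(t)=t^{j-2}b(t),\qquad\text{with } a,b\in C^{0,\beta},\ a(0)>0.
\]
This is clear for $j=2$. For $j=k$, condition $(\mathcal P1')$ and Taylor's formula give
\[
b(t)=\frac1{(k-3)!}\int_0^1(1-\theta)^{k-3}\varphi^{(k)}(\theta t)\,d\theta,
\]
and likewise for $a$. On a small open interval $I\ni0$ we have $a\ge c$. Thus $\varphi''=g\rho''$ in $I$, where $g=b/a$ satisfies $\|g\|_{C^{0,\beta}(I)}\le C$.

For $z=(s,\rho(s))$ with $s\in I$, define the affine functions
\begin{align*}
E(x)&=x_2-\rho(s)-\rho'(s)(x_1-s)=\sqrt{1+\rho'(s)^2}\;\delta_z(x),\\
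L_z(x)&=\varphi(s)+\varphi'(s)(x_1-s)+g(s)E(x).
\end{align*}
Let $x=(t,\rho(t))$ with $t\in I$, and write $t_\theta=s+\theta(t-s)$. By Taylor's formula,
\begin{align*}
E(x)&=(t-s)^2\int_0^1(1-\theta)\,\rho''(t_\theta)\,d\theta,\\
\varphi(x)-L_z(x)&=(t-s)^2\int_0^1(1-\theta)\big(g(t_\theta)-g(s)\big)\rho''(t_\theta)\,d\theta.
\end{align*}
We have $|t_\theta|\ge|t-s|/8$ for all $\theta\in[0,\frac12]$ outside an interval of length $\frac14$. The first identity therefore gives $c|t-s|^k\le E(x)\le C|t-s|^2$. Since $\rho''\ge0$, the second gives
\[
|\varphi(x)-L_z(x)|\le C|t-s|^\beta E(x)\le CE(x)^{1+\gamma}.
\]
This proves \eqref{geo} and \eqref{phi} when $x$ and $z$ lie in the arc over $I$.

Finitely many such arcs cover $\p\Omega$. For some $c>0$, each set $\p\Omega\cap B_c(z)$ lies in one of them, which we use to define $L_z$. If $|x-z|\ge c$, then $\delta_z(x)$ has a uniform positive lower bound by strict convexity and compactness, and both estimates hold after enlarging $K$.
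\end{proof}

Since $|x-z|^k-K\delta_z(x)$ is convex in $x$, the first inequality in \eqref{geo} holds for all $x\in\overline\Omega$.

\begin{lemma}\label{bdry}
For each $z\in\p\Omega$ there is an affine function $\ell_z$ with $|D\ell_z|\le C$ such that
\[
0\le u(x)-\ell_z(x)\le C|x-z|^{1+\gamma/3}\qquad\text{for all }x\in\overline\Omega.
\]
\end{lemma}

\begin{proof}
After a rigid motion we may assume that $z=0$ and $\delta_z(x)=x_2$. Let $v=u-L_z$. By Lemmas \ref{sup} and \ref{data}, $|v|\le C$ in $\overline\Omega$ and $|v|\le Kx_2^{1+\gamma}$ on $\p\Omega$. Let $h_0$ be the least of $1$, $r_0$ and the inradius of $\Omega$. For $0<h\le h_0$, define
\[
q(h)=\frac1h\min\{v(x):x\in\overline\Omega,\ x_2=h\}.
\]
The function $q$ is nondecreasing, because $v$ is convex and $v(0)=0$. Evaluating $v$ at an endpoint of the chord shows that $q(h)\le Kh^\gamma$.

\emph{Step 1. Construction of $\ell_z$.}
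In $D_h=\Omega\cap\{x_2<h\}$ we have $d(x)\le x_2<r_0$, and so $f\le f_0$. By \eqref{geo}, $D_h\subset[-a,a]\times[0,h]$, where $a=(Kh)^{1/k}\le Ch^\gamma$. Consider the quadratic polynomial
\[
P(x)=\big(q(h)-2Kh^\gamma\big)x_2+\frac{\sqrt{f_0}}2\,ah\Big(\frac{x_1^2}{a^2}+\frac{x_2^2}{h^2}-2\Big).
\]
It is convex with $\det D^2P=f_0$, and its last term lies between $-\sqrt{f_0}\,ah$ and $0$ in $\overline{D_h}$. On the top of $D_h$ we have $P\le q(h)h\le v$. On the rest of $\p D_h$ we have $P\le-Kh^\gamma x_2\le v$. By the comparison principle, $v\ge P$ in $\overline{D_h}$. On the chord $\{x_2=h/2\}$ this yields
\[
q(h)-q(h/2)\le2Kh^\gamma+2\sqrt{f_0}\,a\le Ch^\gamma.
\]
Summing over $h,h/2,h/4,\dots$, we find that $q_0=\lim_{h\to0}q(h)$ is finite and
\begin{equation}\label{q}
0\le q(h)-q_0\le Ch^\gamma.
\end{equation}
Taking $h=h_0$ gives $|q_0|\le C$.

Set $\ell_z=L_z+q_0x_2$ and $w=u-\ell_z$. Then $w(0)=0$, and $w\ge0$ in $D_{h_0}$ by \eqref{q}. By convexity, $w\ge0$ in $\overline\Omega$. Moreover, \eqref{q}, \eqref{geo} and \eqref{phi} give
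\begin{equation}\label{w}
\min_{\overline\Omega\cap\{x_2=h\}}w\le Ch^{1+\gamma},\qquad\quad w(y)\le Cy_2\le C|y|^2\quad\text{for }y\in\p\Omega.
\end{equation}

\emph{Step 2. The upper bound.}
Let $x\in\Omega$, $r=|x|$ and $h=r^{1/3}$. Since $w\le C$, we may assume that $h\le h_0/2$. Let $p$ attain the minimum in \eqref{w}, and continue the segment from $p$ to $x$ until it meets $\p\Omega$ at a point $y$. Then $x=\theta p+(1-\theta)y$ for some $\theta\in(0,1)$. As $y_2\ge0$, we have $\theta h\le x_2\le r$. Hence
\[
\theta\le r^{2/3}\le\tfrac14,\qquad |y|\le2(r+\theta|p|)\le Cr^{2/3}.
\]
By convexity and \eqref{w},
\[
w(x)\le\theta w(p)+w(y)\le Crh^\gamma+Cr^{4/3}\le Cr^{1+\gamma/3}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{S4}

The passage from the boundary estimate to the global one works in every dimension and needs no smoothness or strict convexity of the domain.

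\begin{lemma}\label{global}
Let $\Omega\subset\R^n$ be a bounded convex domain, and let $u\in C(\overline\Omega)$ be a convex solution of $\det D^2u=f$ with $f$ satisfying \eqref{dc}. Let $A>0$ and $0<\sigma\le\alpha_0$, with $\alpha_0$ from Lemma \ref{caf}. Suppose that for each $z\in\p\Omega$ there is an affine function $\ell_z$ with $|D\ell_z|\le A$ and
\begin{equation}\label{hyp}
0\le u(x)-\ell_z(x)\le A|x-z|^{1+\sigma}\qquad\text{for all }x\in\overline\Omega.
\end{equation}
Then $u$ is differentiable in $\Omega$ and $\|Du\|_{C^{0,\alpha}(\overline\Omega)}\le C$, where $\alpha=\sigma^2/5$ and $C$ depends only on $\sigma$, $A$ and $\Omega$.
\end{lemma}

\begin{proof}
Let $\ell$ be a support of $u$ at $y\in\Omega$, and let $z\in\p\Omega$ and $0<s\le1$. The ball with centre $z+s(y-z)$ and radius $s\,d(y)$ lies in $\Omega\cap B_{2s|y-z|}(z)$. In this ball,
\[
\ell-\ell_z\le u-\ell_z\le4A(s|y-z|)^{1+\sigma}.
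\]
The affine function $\ell-\ell_z$ is nonnegative at $y$ and equals $-(u-\ell)(z)$ at $z$. Its value at the centre of the ball is thus at least $-(1-s)(u-\ell)(z)$. Therefore
\begin{equation}\label{slope}
s\,d(y)\,|D\ell-D\ell_z|\le(1-s)(u-\ell)(z)+4A(s|y-z|)^{1+\sigma}.
\end{equation}
Taking $s=1$, we obtain
\begin{equation}\label{near}
|D\ell-D\ell_z|\le4A\,d(y)^\sigma\qquad\text{if }|y-z|=d(y).
\end{equation}
In particular $|D\ell|\le M:=A+4A(\diam\Omega)^\sigma$, so $u$ is Lipschitz with constant $M$.

Now let $\ell,\ell'$ be supports of $u$ at $y,y'\in\Omega$, and let $r>0$ satisfy $|y-y'|\le r\le\diam\Omega$. Set
\[
\lambda=|D\ell-D\ell'|,\qquad d_0=\min\{d(y),d(y')\},\qquad w=u-\frac{\ell+\ell'}2,\qquad H=\min_{\p\Omega}w.
\]
Note that $\lambda\le2M$ and $w\ge\frac12|\ell-\ell'|$. We may assume that $\lambda>0$. We claim that
\begin{align}
\lambda&\le C(r+d_0)^\sigma,\label{one}\\
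(\lambda d_0)^{1+1/\sigma}&\le CH,\label{two}\\
\lambda H^\sigma&\le Cr^\sigma.\label{three}
\end{align}

\emph{Proof of \eqref{one}.}
Let $R=r+d_0$, and let $z,z'\in\p\Omega$ be nearest points to $y,y'$. Then $d(y),d(y')\le R$ and $|z-z'|\le3R$. By \eqref{hyp}, $|\ell_z-\ell_{z'}|\le CR^{1+\sigma}$ in $\Omega\cap B_R(z)$. This set contains a ball of radius $cR$, obtained by shrinking a fixed ball in $\Omega$ towards $z$. Hence $|D\ell_z-D\ell_{z'}|\le CR^\sigma$, and \eqref{one} follows from \eqref{near}.

\emph{Proof of \eqref{two}.}
Choose $z\in\p\Omega$ with $w(z)=H$, so that $(u-\ell)(z)+(u-\ell')(z)=2H$. Adding the inequalities \eqref{slope} for $\ell$ and $\ell'$, we get
\[
s\lambda d_0\le2H+C_1s^{1+\sigma}\qquad\text{for }0<s\le1.
\]
We may take $C_1\ge M\diam\Omega$. Then $s=(\lambda d_0/(2C_1))^{1/\sigma}$ is at most $1$, and this choice gives $s\lambda d_0\le4H$, which is \eqref{two}.

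\emph{Proof of \eqref{three}.}
Since $\lambda\le2M$, we may assume that $t:=8Mr/H<1$ and $H>0$. The function $\ell-\ell'$ is nonpositive at $y'$, so
\[
m:=\min_{\overline\Omega}w\le w(y)=\tfrac12(\ell-\ell')(y)\le\tfrac12\lambda r<\tfrac12H.
\]
Thus $m$ is attained at a point $x_0$ of the convex domain $S=\{x\in\Omega:w(x)<H\}$, and $w=H$ on $\p S$. As $w$ is Lipschitz with constant $2M$, the set $S$ contains the ball about $x_0$ of radius $H/(4M)=2r/t$. Lemma \ref{caf}, applied to $w-m$, gives
\[
w\le m+4Ht^{1+\sigma}\le\tfrac12\lambda r+CH^{-\sigma}r^{1+\sigma}\qquad\text{in }\overline{B_{2r}(x_0)}.
\]
On the other hand, $w\ge\frac12|\ell-\ell'|\ge\lambda r$ at some point of this ball. This proves \eqref{three}.

It remains to eliminate $d_0$ and $H$. By \eqref{one}, either $r\ge c\lambda^{1/\sigma}$ or $d_0\ge c\lambda^{1/\sigma}$. In the second case, \eqref{three} and \eqref{two} give
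\[
r\ge c\lambda^{1/\sigma}H\ge c\lambda^{1/\sigma+(1+1/\sigma)^2}.
\]
In both cases the exponent of $\lambda$ is at most $5/\sigma^2$. Since $\lambda\le2M$, we conclude that $\lambda\le Cr^{\sigma^2/5}$. Taking $y=y'$ and $r\to0$ shows that the support at each interior point is unique, so $u$ is differentiable. Taking $r=|y-y'|$ gives the H\"older estimate in $\Omega$, and $Du$ extends to $\overline\Omega$ by uniform continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $u$ has a support $\ell$ at $0$. Then $\psi(t)=\varphi(t)-\ell(t,\rho(t))$ has a minimum at $t=0$, and $\psi^{(i)}(0)=\varphi^{(i)}(0)$ for $2\le i\le k-1$. If these numbers were not all zero, then by $(\mathcal P1)$ the first nonzero derivative of $\psi$ at $0$ would have odd order. This is impossible at a minimum, so $(\mathcal P1')$ holds.

Now assume $(\mathcal P1')$. Lemma \ref{bdry} provides a support at $0$, which proves the stated equivalence. It also gives \eqref{hyp} with $\sigma=\min\{\alpha_0,\beta/(3k)\}$ and $A\le C$. By Lemmas \ref{sup} and \ref{global}, $\|u\|_{C^{1,\alpha}(\overline\Omega)}\le C$ with $\alpha=\sigma^2/5<\beta/k$.
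\end{proof}

\appendix
\section{Caffarelli's interior estimate}

We recall the standard proof of Lemma \ref{caf}. Here constants depend only on $n$ and $C_b$.

Let $T\subset S$ be a convex domain, and let $v\in C(\overline T)$ be a convex solution of $\det D^2v=f$ that vanishes on $\p T$. Then
\begin{equation}\label{A1}
|v(a+\theta(b-a))|\le C\theta^{1/n}\max_{\overline T}|v|\qquad\text{for }a\in\p T,\ b\in\overline T,\ 0\le\theta\le1.
\end{equation}
Indeed, \eqref{dc} and \eqref{A1} are affine invariant. By John's lemma \cite[Chapter 1]{G}, we may therefore assume that $T$ has centre of mass $0$ and $B_1\subset T\subset B_{n^{3/2}}$. At points of $\frac12T$ the supports of $v$ have slope at most $2\max|v|$. Hence $\mu_v(T)\le C_b\,\mu_v(\frac12T)\le C\max|v|^n$, and \eqref{A1} follows from \eqref{alex}.

\begin{proof}[Proof of Lemma \ref{caf}]
Let $x_0=0$. It suffices to find $\eps\in(0,\frac18]$ such that $w(x/2)\le(\frac12-\eps)w(x)$ for all $x\in\overline S$. The lemma then follows by iteration, with $2^{-1-\alpha_0}=\frac12-\eps$.

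We may assume that $w(x)>0$. Replacing $S$ by $\{w<w(x)\}$ and $w$ by $w/w(x)$, we may also assume that $x\in\p S$ and $w=1$ on $\p S$. Suppose that $w(x/2)>\frac12-\eps$, and let $\ell$ be a support of $w$ at $x/2$. Since $\ell(x)\le1$ and $\ell(0)\le0$, we have
\[
\ell(0)>-2\eps,\qquad\ell(-sx)\le-s/2\quad\text{for }s\ge0.
\]
Put $\eta=4\eps$ and $v=w-(1-\eta)\ell-\eta$. From $\ell\le w$ we get $v\ge\eta(w-1)$, with equality at $x/2$. Thus $T=\{v<0\}$ is a convex domain containing $x/2$, with $v=0$ on $\p T$ and $|v|\le\eta$ in $T$. Moreover $v(0)\le2\eps-\eta=-\eta/2$.

Let $s>0$ be such that $a=-sx\in\p T$. Then $0=v(a)\ge s/4-\eta$, so $s\le4\eta$. Consequently $0=a+\theta(x/2-a)$ with $\theta\le2s\le8\eta$. By \eqref{A1}, $\eta/2\le C\eta^{1+1/n}$, which is a contradiction if $\eps$ is small enough.
\end{proof}

\end{document}
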